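\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\pd}{\partial}
\newcommand{\bpd}{\bar\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\CC}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Completeness of Gauge B\"acklund Transformations for Higher Painlev\'e Equations of Type $A^{(1)}_{N-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all birational B\"acklund transformations, at fixed independent variable, of the Painlev\'e equations obtained as self-similarity limits of the flows $t_m$, $m\ge2$, of the $sl(N)$ mKdV hierarchy. For every $N$, every flow and all values of the parameters, each of them is a gauge transformation from the extended affine Weyl group $A^{(1)}_{N-1}$, possibly combined, for odd $m$, with passage to the adjoint linear problem. Equations with different $(N,m)$ are never birationally equivalent. Away from the reflection hyperplanes the same list contains all algebraic transformations. The result covers the dressing chains of every period and the whole second Painlev\'e hierarchy.
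\end{abstract}

\section{Introduction}

We study the ordinary differential equations that describe self-similar solutions of the $t_m$ flow of the $sl(N)$ mKdV hierarchy. We show that the gauge transformations of their zero-curvature representation, together with one diagram reflection when $m$ is odd, give \emph{all} their birational B\"acklund transformations. No ansatz is made for the transformation. It is not assumed to be canonical or to act on the linear problem, and the parameters are arbitrary.

For $m=2$ the equations are the periodic dressing chains \cite{VS}, whose affine Weyl group symmetry was found in \cite{adler}. They are equivalent to the Noumi--Yamada systems \cite{NY}, and give Painlev\'e IV and V for $N=3,4$ \cite{schiff}. For $N=2$ they form the second Painlev\'e hierarchy \cite{CJP}. Alves, Aratyn, Gomes and Zimerman \cite{AAGZ} derived the Weyl group from gauge matrices that differ from the identity by a term of grade $-1$, and observed that the construction is common to all flows. Gauge realizations for general Drinfeld--Sokolov reductions are given in \cite{NY2,LWZ}. These works construct transformations, and leave open whether there are others.

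The converse problem has been studied for second order equations. Freitag and Nagloo \cite{FN} asked whether the classical transformations account for all relations within a Painlev\'e family, and treated generic parameters. The closest result to ours is due to Eagles and Nagloo \cite{EN}, who settled all parameters for Painlev\'e II, the case $(N,m)=(2,3)$. They also classify the algebraic relations among any number of its generic solutions, which we do not attempt. We know of no published classification for an equation of order greater than two in the family considered here.

Our proof starts from the normal form \eqref{normal}, an analogue of the normal form that goes back to Nishioka \cite{nishioka} and is used in \cite{EN}. The remaining steps are different, and do not use irreducibility of the equations. For large values of the independent variable the motion takes place on Jacobians of spectral curves. There we show that an arbitrary transformation agrees to leading order with a known one. We then show that a transformation tangent to the identity, but different from it, would produce an approximate first integral that cannot exist.

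Section \ref{s:curv} puts the equations in Hamiltonian form. Section \ref{s:gauge} recalls the gauge transformations and states the two results, (I) and (II). Section \ref{s:large} treats the limit of large independent variable. Result (I) is proved in Section \ref{s:all} and result (II) in Section \ref{s:alg}. Section \ref{s:out} lists what remains open. The facts needed about spectral curves and about poles of solutions are proved in two appendices.

\section{Zero-curvature form of the self-similar mKdV equations}\label{s:curv}

Fix $N\ge2$ and $m\ge2$ with $N\nmid m$, and put $d=\gcd(N,m)$. Indices are read modulo $N$. Let
\[
\Lambda=\sum_{i=1}^{N-1}E_{i,i+1}+\lambda E_{N,1}.
\]
A matrix Laurent series in $1/\lambda$ is uniquely a sum $\sum a_j\Lambda^j$ with diagonal $a_j$, which we view as $N$-periodic sequences. It acts on sequences with $\psi_{n+N}=\lambda\psi_n$ by $(\Lambda\psi)_n=\psi_{n+1}$. The exponent $j$ is the principal grade, and subscripts such as $0$ or $>0$ denote projections by grade. We use the invariant form $\langle X,Y\rangle=\tr(XY)_0$ and the group $\mathcal G$ of series $1+\sum_{j>0}s_j\Lambda^{-j}$.

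Let $J=\operatorname{diag}(J_1,\dots,J_N)$ be traceless. By \cite{DS} there is $S_J\in\mathcal G$, whose coefficients are homogeneous differential polynomials in $J$, such that
\[
S_J^{-1}(\pd+\Lambda+J)S_J=\pd+\Lambda+\sum_{j>0}c_j\Lambda^{-j}
\]
with scalar $c_j$. The matrix $D=(S_J\Lambda^mS_J^{-1})_{\ge0}$ satisfies $[\pd+\Lambda+J,D]=\pd D_0$, and the flow $t=t_m$ is $\pd_tJ=\pd_xD_0$. Substitute $(mt)^{-1/m}J(z)$ for $J$, with $z=(mt)^{-1/m}x$, and integrate once. From now on $\pd=d/dz$. We obtain
\begin{equation}\label{ode}
D_0[J]+zJ=\theta ,
\end{equation}
where $\theta$ is a constant traceless diagonal matrix. As parameters we use
\[
\alpha_i=1+\theta_i-\theta_{i+1},\qquad \sum_{i=1}^N\alpha_i=N .
\]
Let $Q$ be the grading operator, $(Q\psi)_n=-n\psi_n$, and put $X=D_{>0}$. Equation \eqref{ode} gives the zero-curvature equation
\begin{equation}\label{lax}
[\pd+\Lambda+J,\,M]=0,\qquad M=Q+\theta+X+z\Lambda .
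\end{equation}
If $f_i$ are the coefficients of $X_1+z\Lambda$, its grade one part is
\begin{equation}\label{feq}
\pd f_i=(J_{i+1}-J_i)f_i+\alpha_i .
\end{equation}
For $m=2$ we have $f_i=J_i+J_{i+1}+z$, and \eqref{feq} is the dressing chain for $J_i+z/2$.

We need a Hamiltonian form of \eqref{ode}. The construction is the usual one (see \cite{MM} for $N=2$), but the case $d>1$ needs some care. The set
\[
\cO=\{(S\Lambda^mS^{-1})_{>0}:S\in\mathcal G\}
\]
is a coadjoint orbit of a unipotent group. Give the entries of $X_j$ the weight $m-j$. On each grade $\operatorname{ad}\Lambda^m$ has rank $N-d$. So $\cO$ is an affine space with coordinates $y_a$, linear in $X$, of which $N-d$ have each of the weights $1,\dots,m-1$. Thus
\begin{equation}\label{dim}
\dim\cO=2g=(N-d)(m-1),\qquad \sum_a\wt y_a=gm .
\end{equation}
The symplectic form $\omega$ has weight $m$. The Hamiltonian vector field of $F$ is $V_FX=[\nabla F,X]_{>0}$, where $\nabla F$ has negative grade and $dF=\langle\nabla F,dX\rangle$. We fix the sign of $\omega$ by $\iota_{V_F}\omega=-dF$.

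For $S\in\mathcal G$ and $z\ne0$ define
\[
\cL=S\Lambda S^{-1},\quad W=\cL^m+z\cL,\quad J=\cL_0,\quad \cH=-\langle\Lambda,W\rangle,\quad W_{\ge0}=\theta+X+z\Lambda .
\]
Choose a homogeneous polynomial section $X\mapsto S_0(X)$. Every $S$ with the same $X$ is $S_0S_1S_2$, where $S_1=1+a\Lambda^{-1}+\cdots$ has $d$-periodic coefficients and $S_2=1+b\Lambda^{-m}+\cdots$. The factor $S_1$ does not change $\cL^m$ and adds to $J$ the sequence $a(n)-a(n+1)$, which is an arbitrary traceless $d$-periodic sequence. The factor $S_2$ does not change $J$ and adds to $\theta$ the sequence $b(n)-b(n+m)$, which is an arbitrary sequence orthogonal to the $d$-periodic ones. Hence each pair $(X,\theta)$ occurs for a connected set of $S$, and
\[
J=\bar J(z,X)+\theta^\flat/z ,
\]
where $\theta^\flat$ is the $d$-periodic part of $\theta$.

Since $[\cL,W]=0$ and $\langle\cL,\cL\rangle=0$, we have $\langle\cL,dW\rangle=0$. This reads
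\[
d\cH=\langle\cL_{<0},dX\rangle+\tr(J\,d\theta)-\tfrac12\tr J^2\,dz .
\]
So $\cH$ depends only on $(z,X,\theta)$, and
\begin{equation}\label{ham}
\cH=h(z,X)+\tr(\theta\bar J)+\frac{\tr(\theta\theta^\flat)}{2z}.
\end{equation}
The functions $h$ and $\bar J$ are polynomial in $X$ and $z^{\pm1}$. With $\wt z=m-1$ they are homogeneous of weights $m+1$ and $1$.

We have $V_\cH X=[\cL_{<0},W]_{>0}=-[\Lambda+J,W_{\ge0}]$, so Hamilton's equations for $\cH$ are \eqref{lax}. A solution of \eqref{ode} solves them, as one sees by taking $S=S_J$. Conversely, for a solution of Hamilton's equations the commutator $[\pd+\Lambda+J,(\cL^m)_{\ge0}-D]$ has no positive part. The top term of $(\cL^m)_{\ge0}-D$ therefore commutes with $\Lambda$ and is $c\Lambda^j$ with $j<m$. Both $\cL^m$ and $S_J\Lambda^mS_J^{-1}$ have $N$-th power $\lambda^m$, which forces $c=0$. Thus $X=D_{>0}$ and \eqref{ode} holds.

Let $k$ be the algebraic closure of $\CC(z)$. The generic solution of \eqref{ode} generates the differential ring and field
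\[
R=k[y],\qquad K_\alpha=k(y),\qquad \pd=\pd_z+V_\cH .
\]
The $y_a$ are homogeneous differential polynomials in $J$ that do not depend on $\alpha$. We define $H_i\in R$ by
\begin{equation}\label{Hi}
H_{i-1}-H_i=J_i,\qquad \sum_iH_i=\cH,\qquad\text{so that}\qquad \pd\sum_iH_i=-\tfrac12\sum_iJ_i^2 .
\end{equation}
They are the logarithmic derivatives of the tau functions. Since $\tr(\theta J)=\sum(1-\alpha_i)H_i$, equation \eqref{ham} gives
\begin{equation}\label{hsum}
h-\sum_i\alpha_iH_i\in k .
\end{equation}

\section{Gauge transformations of the zero-curvature equations}\label{s:gauge}

\subsection{The known transformations and the results}

Let $Y_i$ be the matrix of grade $-1$ with $(Y_i\psi)_{i+1}=\psi_i$ and all other rows zero. Put $Z_i=E_{ii}-E_{i+1,i+1}$ and $U_i(b)=1+bY_i$. Replacing $S$ by $U_i(b)S$ moves $X$ by time $b$ along $V_{f_i}$ and gives
\begin{equation}\label{conj}
J\to J-bZ_i,\qquad \theta\to\theta-bf_iZ_i,\qquad \cH\to\cH+b-b(\alpha_i-bf_i).
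\end{equation}
Conjugation of \eqref{lax} by $U_i(b)$ creates the terms $b(\alpha_i-bf_i)Y_i$ in $M$ and $(b(J_i-J_{i+1})-b^2-\pd b)Y_i$ in $\pd+\Lambda+J$. By \eqref{feq}, both vanish for $b=\alpha_i/f_i$. This is the gauge transformation $s_i$ of \cite{NY2,AAGZ}. With the affine Cartan matrix, $\sum_jC_{ij}x_j=2x_i-x_{i-1}-x_{i+1}$, it acts by $\alpha_j\to\alpha_j-C_{ij}\alpha_i$ and
\begin{equation}\label{si}
H_j\to H_j+\delta_{ij}\frac{\alpha_i}{f_i},\qquad \frac{\alpha_i}{f_i}=\pd\log f_i-\sum_jC_{ij}H_j .
\end{equation}
Let $\deg$ denote the weighted degree in $y$ alone, with $k$ in degree zero. Then $\deg f_i=m-1$, and $s_i$ preserves $\deg$, because it changes each $y_a$ by terms of lower degree.

Conjugation by $\Lambda$ is the gauge transformation $\pi:J_i\to J_{i+1}$. Finally, let $*$ be the anti-automorphism with $\Lambda^*=\Lambda$ and $a^*(n)=a(1-n)$, and let $\sigma(Y)=(-1)^{j+1}Y^*$ on grade $j$. This Lie algebra automorphism passes to the adjoint linear problem. It satisfies
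\begin{equation}\label{sigma}
(\sigma J)_i=-J_{1-i},\qquad D[\sigma J]=(-1)^{m+1}\sigma D[J].
\end{equation}
For odd $m$ it is therefore a B\"acklund transformation, with $\alpha_i\to\alpha_{-i}$ and $H_i\to H_{-i}$.

Let primes refer to a second equation \eqref{ode}, with data $(N',m',\alpha')$. A \emph{birational B\"acklund transformation} is an isomorphism of differential fields $\vp:K'_{\alpha'}\to K_\alpha$ that is the identity on $k$. In other words, it expresses $J'$ invertibly as a rational function of $J$ and its derivatives, with coefficients algebraic in $z$. Call $\alpha$ \emph{regular} if no point of its Weyl group orbit has a zero coordinate. We shall prove the following.

\medskip\noindent
\textbf{(I)} \emph{Let $\alpha,\alpha'$ be arbitrary and let $\vp:K'_{\alpha'}\to K_\alpha$ be a birational B\"acklund transformation. Then $(N',m')=(N,m)$, and $\vp$ is a product of $s_1,\dots,s_N$, $\pi$ and, if $m$ is odd, $\sigma$. In particular, $\alpha'$ lies in the orbit of $\alpha$ under these transformations.}

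\medskip\noindent
\textbf{(II)} \emph{Let $\alpha,\alpha'$ be regular. Suppose $K_\alpha$ and $K'_{\alpha'}$ lie in one differential field over $k$ and are algebraic over each other. Then they coincide, so the two generic solutions are related as in} (I).

\subsection{The polar divisors}\label{s:polar}

Next we attach $N$ divisors to the phase space. They are analogues of the charts used for the classical Painlev\'e equations in \cite{NTY}.

Fix $i$ and write $p=f_i$. Since $V_pX_{m-1}=[Y_i,\Lambda^m]\ne0$, there is a coordinate $q$ of weight one with $V_pq=1$. The fields $V_p$ and $V_q$ commute and lower weights, so they are locally nilpotent. Hence $R=(k\otimes\mathcal C)[p,q]$, where $\mathcal C$ is their joint kernel in $\CC[\cO]$. In particular $f_i$ is prime. Define
\[
\tilde q=1/q,\qquad \tilde p=q(qp+\alpha_i),\qquad R_i=(k\otimes\mathcal C)[\tilde q,\tilde p],
\]
and let $\nu_i$ be the valuation of $K_\alpha$ given by the order in $\tilde q$.

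Apply \eqref{conj} with $b=-q$. The new $X$ and $\theta$ have entries in $R_i$, since $qp=\tilde q\tilde p-\alpha_i$. The new values $J+qZ_i$ and $\cH-q+\tilde p$ of $J$ and $\cH$ then lie in $R_i$ too. Therefore
\begin{equation}\label{Hpole}
H_j-\delta_{ij}q\in R_i .
\end{equation}
Write $\pd=(\pd_z+V_q)+V_{\cH-q}$. The first term kills $p$, $q$ and $\mathcal C$, and $V_{\tilde p}\,\tilde q=-1$. So $\pd$ preserves $R_i$. The last equation in \eqref{Hi} now gives $\pd q=-q^2+O(q)$, that is
\begin{equation}\label{transv}
\pd\tilde q\equiv1 \pmod{\tilde q R_i}.
\end{equation}
Thus at $\nu_i$ the function $H_j$ has residue $\delta_{ij}$, and $\pd\log P$ has residue $\nu_i(P)$. If $\alpha_i=0$, then $\nu_i(q^ap^b)=2b-a$, so
\begin{equation}\label{divis}
P\in R,\quad \nu_i(P)>0,\quad\alpha_i=0\qquad\Longrightarrow\qquad f_i\mid P .
\end{equation}

A nonzero polynomial $G\in R$ is called \emph{Darboux} if $G$ divides $\pd G$. By \eqref{feq}, $f_i$ is Darboux exactly when $\alpha_i=0$. At a prime that is not Darboux, and at each $\nu_i$, Taylor expansion along the flow embeds $K_\alpha$ into Laurent series in $t=z-z_0$, with $z_0\ne0$, and preserves orders. At these places we can use the following fact, proved in Appendix \ref{a:poles}.

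\medskip\noindent
\textbf{(P)} \emph{Let $J,H$ solve \eqref{ode} and \eqref{Hi} in Puiseux series in $t=z-z_0$, $z_0\neq0$, over a field of constants. Then $H_i=r_i/t+o(1/t)$ with integers $r_i\ge0$. If $\alpha$ is regular, $J$ is a Laurent series.}

\section{The limit of large $z$}\label{s:large}

\subsection{Leading forms and theta divisors}

Embed $k$ into Puiseux series in $1/z$, and keep $\wt z=m-1$. Each $P\in R$ becomes a series of homogeneous components in the ring $\bar R=\CC[z^{\mathbb Q}][y]$. We write $\wt P$ for the top weight and $\bar P$ for the leading form, and extend both to $K_\alpha$ multiplicatively. The symbols $O_s$ and $o_s$ stand for terms of weight $\le s$ and $<s$. By \eqref{ham},
\[
\pd=\bpd+\pd_\alpha,\qquad \bpd=V_h,\qquad \pd_\alpha=\pd_z+V_{\tr(\theta\bar J)},
\]
where $\bpd$ has weight $1$ and $\pd_\alpha$ has weight $1-m$. In particular $\pd\log P=O_1$ for all $P\neq0$. We also write $H_i=h/N+u_i+o_1$, with $u_i$ of weight one.

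Let $\bar R_i$ and $\bar\nu_i$ be defined as $R_i$ and $\nu_i$, with $\alpha_i=0$ and with $\CC[z^{\mathbb Q}]$ in place of $k$. The leading forms of the monomials in $\tilde q,\tilde p$ are distinct monomials in $\tilde q,q^2p$. Hence
\begin{equation}\label{semi}
\bar\nu_i(\bar P)\ge\nu_i(P)\qquad(P\in R).
\end{equation}
Taking homogeneous components in \eqref{Hpole} and \eqref{transv}, for a parameter with $\alpha_i=0$, we find that $h\in\bar R_i$ and $\bpd\tilde q\equiv1$ modulo $\tilde q$. In particular $h$ is not a function of $z$ alone.

Let $\chi_l$ be the coefficients of $\det(\mu-X-z\Lambda)$. They lie in every $\bar R_i$, because $U_i(-q)$ conjugates $X+z\Lambda$ to a matrix over $\bar R_i$. A homogeneous function is determined by its weight and its restriction to $z=1$. By a \emph{fibre} we mean a generic level set of the $\chi_l$ in $\cO$ at $z=1$. Appendix \ref{a:curves} proves the following.

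\medskip\noindent
\textbf{(J)} \emph{A fibre is the complement of $N$ distinct translates $\Theta_i$ of the theta divisor in the Jacobian $A$ of a smooth curve of genus $g\ge1$. The fields $V_{\chi_l}$ are tangent to it and holomorphic on $A$. The elements of $\bar R_i$ are regular along $\Theta_i$, and the corresponding $\tilde q$ vanishes on $\Theta_i$.}

\medskip
Call a homogeneous function \emph{slow} if it is constant on fibres, that is, a function of $z$ and the $\chi_l$. For slow $F$ the field $V_F$ is holomorphic on $A$. The function $h$ has no poles on $A$, so it is slow and $\bpd$ is holomorphic. Since $\bpd\tilde q\equiv1$, the field $\bpd$ is transversal to every $\Theta_i$, and $\tilde q$ has a simple zero there.

The $\Theta_i$ are irreducible, ample and numerically equivalent, and $h^0(\Theta_i)=1$ \cite{BL}. This gives three facts.
\begin{itemize}
\item[(a)] For $P\in R$, the order of $\bar P$ along $\Theta_i$ is at least $\nu_i(P)$.
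\item[(b)] If $v\neq0$ and $\operatorname{div}v\ge-\sum n_j\Theta_j$, then $\sum n_j\ge0$. If $\sum n_j=0$, then $\operatorname{div}v=-\sum n_j\Theta_j$.
\item[(c)] If $v$ has at most a simple pole on one $\Theta_i$ and no other pole, it is constant. Hence, if $v$ is regular on the fibre and $\bpd v$ has at most a double pole on one $\Theta_i$ and no other pole, then $v$ is constant.
\end{itemize}
The product $\prod f_j$ is, up to sign, the coefficient of $\lambda$ in $\det(X+z\Lambda)$. So the $f_j$ have no zeros on a fibre. From \eqref{feq},
\begin{equation}\label{divf}
\bpd\log f_j=\bar J_{j+1}-\bar J_j=\sum_lC_{jl}u_l,\qquad \operatorname{div}f_j=\sum_lC_{jl}\Theta_l .
\end{equation}

\subsection{Absence of approximate first integrals}

Let $\pd_{(i)}$ be the operator $\pd_\alpha$ for the parameter with $\alpha_i=N$ and all other $\alpha_j=0$. Since $\tr(\theta\bar J)=\sum(1-\alpha_j)u_j$, we have
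\begin{equation}\label{Di}
\pd_\alpha=\sum_i\frac{\alpha_i}N\pd_{(i)},\qquad \sum_i\pd_{(i)}=N\pd_z,\qquad \pd_{(i-1)}F-\pd_{(i)}F=NV_F\bar J_i .
\end{equation}
For slow $F$ these functions have three properties.
\begin{itemize}
\item[(d)] \emph{$\pd_{(i)}F$ has at most a double pole on $\Theta_i$ and no other pole.} Indeed, for $j\ne i$ the parameter has $\alpha_j=0$, so $\pd_{(i)}\chi_l=\pd\chi_l\in\bar R_j$. The order on $\Theta_i$ follows from the last formula in \eqref{Di}.
\item[(e)] \emph{$\pd_{(i)}F-\pd_{(j)}F=\bpd v$ with $v$ regular on fibres.} Indeed, $\bar J_i$ is a linear combination of the $\bpd\log f_l$, and $V_F$ commutes with $\bpd$.
\item[(f)] \emph{If $\pd_{(i)}F$ does not depend on $i$, then $F$ is a function of $z$.} Indeed, $V_F$ then kills $\bar J$ and its $\bpd$-derivatives, hence all $y_a$.
\end{itemize}

The main tool is the following statement.

\medskip\noindent
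\textbf{(S)} \emph{Let $I$ be a series of homogeneous components regular on fibres, with leading form $F$ of weight $w$. Suppose that either $\pd I=o_{w+1-m}$, or the leading form of $\pd I$ has at most a double pole on $\Theta_i$ and no other pole. Then $F$ is slow and}
\begin{equation}\label{slow}
\pd I=\pd_{(i)}F+o_{w+1-m}.
\end{equation}

To prove it, let $I_s$ be the component of weight $s$. If $s=\wt\pd I>w+1-m$, the leading form of $\pd I$ is $\bpd I_{s-1}$. This vanishes by (c), which is absurd. So $\pd I=O_{w+1-m}$. In particular $\bpd F=0$, and $F$ is slow by (c). By \eqref{Di} and (e), the component of $\pd I$ of weight $w+1-m$ is
\[
\bpd I_{w-m}+\pd_\alpha F=\pd_{(i)}F+\bpd v,
\]
with $v$ regular on fibres. The hypothesis and (d) allow us to apply (c) to $v$. Hence $\bpd v=0$, which proves \eqref{slow}.

If the hypothesis of (S) holds for every $i$, then $F$ is a function of $z$ by (f). This yields a Liouville property.

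\medskip\noindent
\textbf{(L)} \emph{If $G$ is Darboux, $P\in R[1/G]$ and $\nu_i(P)\ge0$ for all $i$, then $P\in k$.}

\medskip
First let $G=1$, and suppose $P\notin k$. After subtracting finitely many powers of $z$, the leading form of $P$ is not a function of $z$. But $\nu_i(\pd P)\ge0$ for all $i$. By (a), the hypothesis of (S) holds for every $i$, a contradiction.

For general $G$, the case just proved gives
\begin{equation}\label{darb}
\pd\log G-\sum_i\nu_i(G)H_i\in k .
\end{equation}
Since $\pd\log G=O_1$ and $h$ is not a function of $z$, we get $\sum\nu_i(G)=0$. By (a) and (b), $\operatorname{div}\bar G=\sum\nu_i(G)\Theta_i$. So elements of $R[1/G]$ have components regular on fibres and satisfy (a). The argument for $G=1$ now applies without change.

A rational first integral has a Darboux denominator and has all $\nu_i=0$. So (L) shows that the constants of $K_\alpha$ are $\CC$.

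\section{All B\"acklund transformations}\label{s:all}

Let $\vp:K'_{\alpha'}\to K_\alpha$ be a birational B\"acklund transformation. Then $g'=g$. Weights are taken in $K_\alpha$ unless stated otherwise.

\subsection{A normal form}

Call a nonzero rational function \emph{clean} if none of its prime factors is Darboux. By (P), at each non-Darboux prime $\vp H_i'$ has at most a simple pole, with a nonnegative integer residue. Let $P_i\in R$ be the product of these primes, with the residues as exponents. Write the residue of $\vp H'_i$ at $\nu_j$ as $\nu_j(P_i)+n_{ij}$. Then (P) and (L) give
\begin{equation}\label{normal}
\vp H_i'=\pd\log P_i+\sum_jn_{ij}H_j+c_i,\qquad c_i\in k,\quad n_{ij}\in\mathbb Z,\quad \nu_j(P_i)+n_{ij}\ge0 .
\end{equation}
Comparison of residues shows that such a representation is unique, up to a factor from $k$ in the clean function $P_i$. We write $P'_j$, $n'_{jl}$ for the data of $\vp^{-1}$.

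Both flows preserve their volume forms, which are constant multiples of $\bigwedge dy_a$ and $\bigwedge dy'_a$. So the Jacobian determinant $\Delta=\det(\pd(\vp y'_a)/\pd y_b)$ is a first integral, and $\Delta\in\CC^*$. By \eqref{normal}, $\vp R'\subset R[1/\prod P_i]$. At the generic point of a Darboux prime the map is therefore regular and \'etale, and its image is an invariant hypersurface. It follows that $\vp$ takes clean functions to clean functions.

We can now substitute \eqref{normal} and its analogue for $\vp^{-1}$ into each other and use uniqueness. This shows that the matrices $n$ and $n'$ are mutually inverse, so that $N'=N$, and that
\begin{equation}\label{inverse}
\vp^{-1}(P_i)\prod_j(P_j')^{n_{ij}}\in k^* .
\end{equation}

\subsection{The transformation preserves weights}

We use an elementary remark on $N$-periodic sequences $\ell_j$. Exchanging the steps $\ell_j-\ell_{j-1}$ and $\ell_{j+1}-\ell_j$ replaces $\ell_j$ by $\ell_{j-1}+\ell_{j+1}-\ell_j$. Colour the steps periodically red and blue, using both colours.

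\medskip\noindent
\textbf{(E)} \emph{If the sequence stays nonnegative under all repeated exchanges of adjacent steps of different colours, then the red steps sum to zero over a period.}

\medskip
Indeed, collect the red steps into one block. Moving it past the blue block changes $\sum\ell_j$ by $\mp N$ times the sum of the red steps. This can be repeated indefinitely in either direction.

Put $\ell_i=\sum_jn_{ij}$. By (a) and (b), $\ell_i\ge0$. Moreover $\vp H'_i=\ell_ih/N+c_i+O_1$, and this property determines $\ell_i$. By \eqref{si}, passing from $\vp$ to $\vp s_j$ replaces $\vp H'_j$ by
\begin{equation}\label{exch}
\pd\log\vp f'_j+\vp(H'_{j-1}+H'_{j+1}-H'_j).
\end{equation}
So it exchanges two steps of the sequence $\ell$. By (E), with a single red step, all $\ell_i$ are equal. The same is true for $n'=n^{-1}$, and therefore
\begin{equation}\label{level}
\sum_jn_{ij}=1 .
\end{equation}
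Consequently $\vp J'_j=\gamma_j+O_1$, where $\gamma_j=c_{j-1}-c_j\in k$ and $\sum\gamma_j=0$.

We claim that $\gamma_j=O_1$. Suppose not, and colour step $j$ red if $\gamma_j-\gamma_1=O_1$. Both colours occur. If steps $j$ and $j+1$ have different colours, \eqref{feq} gives
\[
\alpha'_j/\vp f'_j=\gamma_j-\gamma_{j+1}+O_1 ,
\]
and the right side has weight greater than one. So $\alpha_j'\ne0$, the function $\vp f'_j$ is clean, and its leading form is a function of $z$. Passing to $\vp s_j$ exchanges $\gamma_j$ and $\gamma_{j+1}$ modulo $O_1$. By \eqref{exch} it also replaces $P_j$ and the row $n_j$ by
\[
\vp(f'_j)P_{j-1}P_{j+1}/P_j,\qquad n_{j-1}+n_{j+1}-n_j .
\]
Apply (E) to the multiplicity in $\bar P_j$ of any prime polynomial in $y$. It follows that $\prod_{j\ \rm red}\bar P_j/\bar P_{j-1}$ is a function of $z$. Then apply (E) to $\bar\nu_l(\bar P_j)+n_{jl}$, which is nonnegative by \eqref{semi}. We obtain $\sum_{j\ \rm red}(n_j-n_{j-1})=0$. This contradicts the invertibility of $n$ and proves the claim.

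Thus $\vp J'=O_1$. Hence the weight of $\vp y'_a$ is at most the weight of $y'_a$ in the primed system. By \eqref{dim},
\[
0=\wt\Delta\le g(m'-m).
\]
The same argument for $\vp^{-1}$ gives $m'=m$, and we identify $y'$ with $y$. The components $\bar\vp y_a$ of $\vp y_a$ of weight $\wt y_a$ have Jacobian determinant $\Delta\ne0$, so they are algebraically independent. Therefore $\vp$ preserves weights. It induces an invertible map $\bar\vp$ on leading forms, which commutes with $\bpd$.

By \eqref{level} we can write $n_{il}=\delta_{a_il}-\sum_jb_{ij}C_{jl}$ with integers $b_{ij}$, where $a_i\equiv\sum_l l\,n_{il}$ modulo $N$. By (a) and \eqref{divf}, the function $\bar P_i/\prod_jf_j^{b_{ij}}$ has at most a simple pole on $\Theta_{a_i}$ and no other pole. It is slow by (c). Substitution in \eqref{normal} gives $\vp H'_i=H_{a_i}+c_i+o_1$, so that
\begin{equation}\label{leadJ}
\bar\vp\bar J_i=u_{a_{i-1}}-u_{a_i}+\bar\gamma_i ,
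\end{equation}
with $\bar\gamma_i$ the component of $\gamma_i$ of weight one. The right side is a polynomial, and the same holds for $\vp^{-1}$. We conclude that $\bar\vp$ is an automorphism of the ring $\bar R$.

\subsection{Reduction by gauge transformations}

Put $P=\prod_iP_i$ and $\mu_j=\sum_in_{ij}$, so that $\nu_j(P)\ge-\mu_j$. Suppose $\mu_j<0$. Since $P$ is clean, \eqref{divis} shows that $\alpha_j\ne0$. Replace $\vp$ by $s_j\vp$. By \eqref{si} and uniqueness of the normal form, the new polynomial $P$ is $f_j^{\mu_j}s_j(P)$. Its degree is $\deg P-|\mu_j|(m-1)$. After finitely many steps we may therefore assume that all $\mu_j\ge0$.

Multiply the relations \eqref{inverse} and take leading forms:
\[
\bar\vp^{-1}(\bar P)\prod_j(\bar P'_j)^{\mu_j}\ \text{ is a function of }z .
\]
All factors are polynomials. So $\bar P$, and with it each $\bar P_i$, is a function of $z$. Now \eqref{semi} and \eqref{normal} give $n_{ij}\ge0$. By \eqref{level}, $n_{ij}=\delta_{a_ij}$, and $i\mapsto a_i$ is a permutation because $n$ is invertible.

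The polynomial $\bar\vp f_i$ is prime. By \eqref{divf} and \eqref{leadJ},
\[
\bpd\log\bar\vp f_i=2u_{a_i}-u_{a_{i-1}}-u_{a_{i+1}}+\bar\gamma_{i+1}-\bar\gamma_i .
\]
Its order at $\bar\nu_{a_i}$ is therefore $2$. As in \eqref{divis}, it is divisible by $f_{a_i}$, so it equals $f_{a_i}$ up to a unit. Comparison with \eqref{divf} gives $\{a_{i-1},a_{i+1}\}=\{a_i-1,a_i+1\}$ and $\bar\gamma_{i+1}=\bar\gamma_i$. Hence $\bar\gamma=0$ and $a_i=\pm i+{\rm const}$.

After composing with a power of $\pi$, we have $\bar\vp\bar J=\bar J$ or $\bar\vp\bar J=\sigma\bar J$. For odd $m$ we remove the second case by composing with $\sigma$. For even $m$ it is impossible. Indeed, both $\bar J$ and $\bar\vp\bar J$ satisfy $D_0[J]=-zJ$ with respect to $\bpd$, whereas \eqref{sigma} gives $D_0[\sigma\bar J]=z\,\sigma\bar J$.

We have reduced $\vp$ to a transformation with
\begin{equation}\label{tangent}
\vp H_i'=H_i+\pd\log P_i+c_i,\qquad \nu_j(P_i)\ge-\delta_{ij},\qquad P_i=1+o_0,\qquad \gamma_i=o_1 .
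\end{equation}
Here we have normalized $P_i$ to equal $1$ at $y=0$.

\subsection{A transformation tangent to the identity is the identity}

Let $w=\max_i\wt(P_i-1)<0$, possibly $-\infty$. Let $F_i$ be the component of $P_i-1$ of weight $w$; it vanishes at $y=0$. We have $\nu_j(\pd P_i)\ge-2\delta_{ij}$, so (a) and (S) apply to $P_i-1$. Thus $F_i$ is slow and
\begin{equation}\label{dlogP}
\pd\log P_i=\pd_{(i)}F_i+o_{w+1-m}.
\end{equation}
The differences $\varepsilon_j=\vp J'_j-J_j$ are therefore
\[
\varepsilon_j=\gamma_j+\pd_{(j-1)}F_{j-1}-\pd_{(j)}F_j+o_{w+1-m}.
\]
Let $e<1$ be the largest of the numbers $\wt\gamma_j$, $w+1-m$ and, if $\alpha'\ne\alpha$, also $1-m$. If $e=-\infty$, then $\alpha'=\alpha$ and $\vp$ is the identity. We assume that $e$ is finite and derive a contradiction.

Since $f_j-z$ is a differential polynomial in $J$ independent of $\alpha$, we have $\log(\vp f_j/f_j)=O_{e-1}$. The components of this series are regular on fibres. By \eqref{feq},
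\begin{equation}\label{vary}
\pd\log\frac{\vp f_j}{f_j}=\varepsilon_{j+1}-\varepsilon_j+\frac{\alpha'_j-\alpha_j}{f_j}+o_e .
\end{equation}
The component of weight $e$ on the left is $\bpd v_j$, with $v_j$ regular on fibres. Let $\hat\gamma_j$ be the component of $\gamma_j$ of weight $e$.

Suppose first that $e>w+1-m$. The component of weight $e$ on the right of \eqref{vary} is $\hat\gamma_{j+1}-\hat\gamma_j$, plus $(\alpha'_j-\alpha_j)/f_j$ if $e=1-m$. The only pole of $1/f_j$ is a double pole on $\Theta_j$. By (c) the component vanishes. So $\hat\gamma=0$, and also $\alpha'=\alpha$ if $e=1-m$. This contradicts the definition of $e$.

Hence $e=w+1-m<1-m$, and $\alpha'=\alpha$. Put $\Phi_j=2F_j-F_{j-1}-F_{j+1}$. By \eqref{vary} and (e), for every $l$ the function
\[
\pd_{(l)}\Phi_j+\hat\gamma_{j+1}-\hat\gamma_j
\]
is $\bpd$ of a function regular on fibres. By (c) and (d) it vanishes. By (f), $\Phi_j$ is a function of $z$, and it is zero because it vanishes at $y=0$. So $\hat\gamma=0$, and all $F_j$ equal one function $F\ne0$. By \eqref{Di}, $\varepsilon=NV_F\bar J+o_{w+1-m}$. Writing $\delta=\vp-1$, and recalling that $V_F$ commutes with $\bpd$, we obtain
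\begin{equation}\label{dy}
\delta y_a=NV_Fy_a+o_{\wt y_a+w-m}.
\end{equation}

We now build an approximate first integral by a Noether argument. It rests on the relation between tau functions and the classical action, noticed for the Painlev\'e equations in \cite{IP}. Let $\mathcal E=\sum(\wt y_a)\,y_a\,\pd/\pd y_a$ and $\eta=\iota_{\mathcal E}\omega/m$. Then $d\eta=\omega$ and $\eta(V_G)=\mathcal EG/m$ for any function $G$. The Lie derivative of $\eta$ along $V_\cH$ is thus $d(\mathcal E\cH/m-\cH)$. By \eqref{dy}, the difference $\delta y$ solves the linearized equations up to terms of relative weight $2(w-m)$. Therefore
\[
\pd\big(\eta(\delta y)\big)=\delta\big(\mathcal E\cH/m-\cH\big)+O_{2w+1-m}.
\]
The homogeneity of the terms in \eqref{ham} gives $\mathcal E\cH+(m-1)z\pd_z\cH\equiv\cH+mh$ modulo $k$. Since $\pd_z\cH=\pd\cH$, this means
\[
\mathcal E\cH/m-\cH\equiv h-\frac{m-1}m\,\pd(z\cH)\pmod k .
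\]
By \eqref{hsum} and \eqref{tangent}, modulo $k$ we have $\delta h\equiv\sum\alpha_i\pd\log P_i$ and $\delta\cH\equiv\sum\pd\log P_i$. So the series
\[
I=\eta(\delta y)+\frac{m-1}m\,z\sum_i\pd\log P_i-\sum_i\alpha_i\log P_i
\]
satisfies $\pd I\equiv O_{2w+1-m}$ modulo $k$. Its components are polynomials, and $I=O_w$. By \eqref{Di}, \eqref{dlogP} and \eqref{dy}, its component of weight $w$ is
\[
\frac Nm\big(\mathcal E+(m-1)z\pd_z\big)F-NF=N\Big(\frac wm-1\Big)F\ne0 .
\]
Since $w<0$, we have $2w+1-m<w+1-m$. So either $\pd I=o_{w+1-m}$, or the leading form of $\pd I$ is a function of $z$. The hypothesis of (S) holds for every $i$, and $F$ is a function of $z$. As $F$ vanishes at $y=0$, we get $F=0$, a contradiction.

The reduced transformation is therefore the identity, with $\alpha'=\alpha$. The original $\vp$ is a product of the transformations $s_j$, $\pi$ and $\sigma$ used in the reduction. This completes the proof of (I).

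\section{Algebraic transformations}\label{s:alg}

We first show that for regular $\alpha$ all Darboux polynomials lie in $k$. Otherwise choose one, $G\notin k$, of least degree among all regular parameters, and put $\mu_j=-\nu_j(G)$. We saw after \eqref{darb} that $\sum\mu_j=0$, and $\mu\ne0$ by (L). So some $\mu_j<0$. By \eqref{si} and \eqref{darb}, the element $\tilde G=f_j^{\mu_j}s_j(G)$ of $R[1/f_j]$ satisfies
\[
\pd\log\tilde G+\sum_l(\mu_l-\mu_jC_{jl})H_l\in k .
\]
Since $f_j$ is not Darboux, $\tilde G$ is a Darboux polynomial. It is not in $k$, because the reflected vector $(\mu_l-\mu_jC_{jl})_l$ is nonzero. Its degree is smaller than that of $G$, a contradiction.

Now assume the hypotheses of (II), and let $\tilde K$ be the compositum of the two fields. It is finite over $K_\alpha$. No prime of $R$ is Darboux. So each place of $\tilde K$ above a prime gives a differential embedding of $\tilde K$ into Puiseux series. By (P) the series $J'$ is a Laurent series, and the place is unramified.

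By the Zariski--Nagata purity theorem, a finite extension unramified in codimension one defines an \'etale cover of the affine space $\operatorname{Spec}R$. That space is simply connected, since $k$ is algebraically closed of characteristic zero \cite{SGA}. Thus $\tilde K=K_\alpha$. By symmetry $\tilde K=K'_{\alpha'}$, which proves (II).

\section{Outlook}\label{s:out}

Three questions are not settled here. First, (II) is proved only for regular parameters. On the reflection hyperplanes there are invariant divisors, and a finite cover may ramify along them. Second, we kept $z$ fixed. This leaves out the rescalings of $z$, and also folding transformations such as Gambier's quadratic transformation of Painlev\'e II. Third, the gauge construction exists for every affine Lie algebra \cite{NY2,LWZ}. Our proof of completeness uses Jacobians and scalar differential operators, and an extension to other types would have to replace both.

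\appendix

\section{Spectral curves}\label{a:curves}

We prove (J). The method is the standard spectral theory of periodic difference operators \cite{vMM}; for strictly triangular operators see \cite{krichever}. We give the details needed for $d>1$ and for the behaviour along $\Theta_i$.

Let $z\ne0$ and $\bar B=X+z\Lambda$. This matrix is conjugate under $\mathcal G$ to $\Lambda^m+z\Lambda$ plus terms of grade $\le0$. Successive conjugations make the coefficients $d$-periodic, using $\Lambda^m$, and then scalar, using $z\Lambda$. Hence
\begin{equation}\label{diag}
\bar B=S\mu(\Lambda)S^{-1},\qquad \mu(\zeta)=\zeta^m+z\zeta+O(1).
\end{equation}
Conversely, a matrix of this form with only positive grades lies in $\cO+z\Lambda$.

Put $\lambda=\zeta^N$. The $N$ conjugates of $\mu(\zeta)$ are distinct. So the curve $\chi=\det(\mu-\bar B)=0$ is irreducible and has one place $\infty$, with local parameter $1/\zeta$. Since $\chi(0,\mu)=\mu^N$, it has one point $o$ over $\lambda=0$. The function $\pd_\mu\chi$ has a pole at $\infty$ of order
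\[
\kappa=(N-d)m+d-1\ge N .
\]
If the affine curve is smooth, the Riemann--Hurwitz formula gives its completion $\Gamma$ the genus $(\kappa-N+1)/2=g$.

Assume smoothness for the moment. Applying $S$ to the sequence $\zeta^n$ gives the eigenvector $\psi_n=\zeta^n(1+O(1/\zeta))$. The span $\cW_n$ of $\psi_n,\psi_{n+1},\dots$ is a rank one module over $\CC[\lambda,\mu]$, and both $\lambda$ and $\mu$ map it into $\cW_{n+1}$. So $\cW_n$ is the space of sections of $\cF(-no)$ over $\Gamma\setminus\infty$, for one line bundle $\cF$ trivialized near $\infty$. The decomposition
\[
\CC((1/\zeta))=\cW_n\oplus\zeta^{n-1}\CC[[1/\zeta]]
\]
says that $\cF_n=\cF(n\infty-no)$ has no cohomology, where $\cF$ is extended to $\infty$ with degree $g-1$.

Conversely, suppose that no $\cF_n$ has cohomology. Then each $\cW_n$ contains a unique $\psi_n=\zeta^n(1+\cdots)$, and $\psi_{n+N}=\lambda\psi_n$. Expanding $\mu\psi_n\in\cW_{n+1}$ in the $\psi_j$ gives a matrix \eqref{diag} with positive grades only. The level set is thus $A\setminus\bigcup\Theta_i$, where
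\[
A=\operatorname{Pic}^{g-1}\Gamma,\qquad \Theta_i=\{\cF:H^0(\cF_{i+1})\ne0\}.
\]

The generic curve is smooth. To see this, let $\chi^0$ be the characteristic polynomial of $\Lambda^m+z\Lambda$. By Bertini's theorem the curve $\chi^0+c\lambda=0$ is smooth for generic $c$, including at the base point $o$. Since $\kappa\ge N$, its branch at infinity has the form \eqref{diag}. The converse construction then yields a point of $\cO$ with a smooth curve. The discriminant of $\chi$ has constant degree $\kappa$ in $\lambda$, so singular points cannot escape to infinity and smoothness is an open condition.

The $\Theta_i$ are distinct. If $\Theta_i=\Theta_{i+n}$ with $0<n<N$, then $n(o-\infty)$ is principal, so $\zeta^n$ is a function on $\Gamma$ and $X$ is $n$-periodic. But the coefficient of $X_{m-1}$ ranges over all sequences orthogonal to the $d$-periodic ones. These include $\exp(2\pi\sqrt{-1}\,j/N)$, so a generic $X$ has no period smaller than $N$.

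The field $V_{\chi_l}$ is the Lax flow $\dot{\bar B}=[\bar B,\Xi_{\ge0}]$, where the full gradient $\Xi$ of $\chi_l$ is a polynomial in $\bar B$ and $\lambda^{\pm1}$ whose coefficients depend only on $\chi$. If $\Xi\psi=\xi(\zeta)\psi$, the flow multiplies the transition function of $\cF$ at $\infty$ by $e^{t\xi(\zeta)}$. It is therefore a translation on $A$, as in \cite{vMM}.

Finally, work near a generic point of $\Theta_i$. The $\psi_n$ with $n\not\equiv i+1$ depend regularly on $\cF$. So does the unique $\phi\in\cW_i$ of the form $\zeta^{i+1}+O(\zeta^{i-1})$, and $\psi_{i+1}=\phi+s\psi_i$ for a meromorphic function $s$. Thus $S=U_i(s)S^\circ$ with $S^\circ$ regular, and $U_i(-s)\bar BU_i(s)$ is regular. Its positive part shows that $\mathcal C$, $p$ and $q-s$ are regular. Its parts of grades $0$ and $-1$ show that $sp$ and $s^2p$ are regular. Hence $q^2p$ is regular.

If $s$ were regular, the $\psi_n$ with $n>i$ would still span $\cW_{i+1}$ on $\Theta_i$, and $H^0(\cF_{i+1})$ would vanish there. So $s$ has a pole, and $\tilde q$ vanishes on $\Theta_i$. This proves (J).

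\section{Poles of solutions}\label{a:poles}

We prove (P). The first part adapts to our non-commuting operators the known analysis of poles of commuting operators of coprime orders \cite{SW,ER}.

The equation $(\pd+\Lambda+J)\psi=0$ reads $\psi_{n+1}=\mathcal A_n\psi_n$, with $\mathcal A_n=-(\pd+J_n)$. Eliminating shifts turns $M$ into scalar operators $B_n$ of order $m$. By \eqref{lax} they satisfy $B_{n+1}\mathcal A_n=\mathcal A_nB_n$ and $B_{n+N}=B_n-N$. So $B=B_0$ and $L=\mathcal A_{N-1}\cdots\mathcal A_0$ obey
\[
LB=(B-N)L .
\]
On the formal solution built from $S_J$ we have $L\psi_0=\zeta^N\psi_0$ and $B\psi_0=(\zeta^m+z\zeta+O(1))\psi_0$. Thus $B-L^{m/N}-zL^{1/N}$ has order at most zero. It follows that
\[
\hat B=B^{N/d}-L^{m/d}
\]
has order $\hat m=m(N/d-1)+1$ and leading coefficient $\pm Nz/d$, which is a unit at $t=0$. We have $\gcd(m,\hat m)=1$ and
\begin{equation}\label{comm}
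[B,L]=NL,\qquad [\hat B,L]=\big(B^{N/d}-(B-N)^{N/d}\big)L .
\end{equation}

In this appendix give $1/t$ the weight $1$ and $\pd$ the weight $r$. Choose the least $r\ge1$ for which each of $L,B,\hat B$ has weight $r$ times its order. Let $T$ be $B$ or $\hat B$, of order $j$. By \eqref{comm}, $[T,L]$ has weight at most $r(j+N-1)$.

Suppose $r>1$. The Poisson bracket of the leading parts of $T$ and $L$ would contribute to $[T,L]$ in weight $r(j+N-1)+1$, so it vanishes. By Euler's identity the three leading parts are, up to constants, the powers $N$, $m$ and $\hat m$ of one function. These exponents are coprime, so that function is a polynomial $\xi+bt^{-r}$, where $\xi$ is the symbol of $\pd$. The operator $L$ has no $\pd^{N-1}$ term, so $b=0$. This contradicts the minimality of $r$.

Hence $r=1$. The factorization of $L$ then gives $J_n=\rho_n/t+o(1/t)$, since a higher pole of some $J_n$ would survive in the leading part of $L$.

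Write $Tt^s=p_T(s)t^{s-j}+\cdots$, and similarly for $L$. Since $[T,L]$ has weight less than $j+N$,
\[
p_L(s)\,p_T(s-N)=p_T(s)\,p_L(s-j).
\]
So the multiset of roots of $p_L$, taken modulo $N$, is invariant under the shifts by $m$ and $\hat m$, and hence under the shift by $1$. These roots are $w_n=n-\rho_n$ for $0\le n<N$, and their sum is $N(N-1)/2$. It follows that the $w_n$ are integers, distinct modulo $N$. We extend them by $w_{n+N}=w_n+N$.

By \eqref{Hi}, $H_i=r_i/t+o(1/t)$ with
\[
\rho_i=r_{i-1}-r_i,\qquad \sum_ir_i=\tfrac12\sum_i\rho_i^2 .
\]
If $w_i>w_{i+1}$, replace $r_i$ by $1+r_{i-1}+r_{i+1}-r_i=r_i+w_{i+1}-w_i$. This preserves the quadratic relation, exchanges $w_i$ and $w_{i+1}$, and lowers $r_i$ by a positive integer. Since $\sum r_i\ge0$, the process stops. At the end $w$ is increasing, so $\rho=0$ and all $r_i=0$. The original $r_i$ are therefore nonnegative integers.

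Now let $\alpha$ be regular. If $w_i>w_{i+1}$, then $\rho_{i+1}-\rho_i\ge2$, and \eqref{feq} with $\alpha_i\ne0$ forces
\[
\frac{\alpha_i}{f_i}=\frac{w_{i+1}-w_i}t+o(1/t).
\]
So each step of the process is performed by $s_i$, and we may assume that $J=o(1/t)$. For the coefficients $a_j$ of $\theta+X+z\Lambda$, equation \eqref{lax} reads
\[
\pd a_j(n)+(J_n-J_{n+j})a_j(n)=a_{j-1}(n)-a_{j-1}(n+1)+\delta_{j1}.
\]
If $a_j(n)$ had a negative power of $t$, its derivative would dominate the left side. By induction on $j$, starting from $a_0=\theta$, no $a_j$ has negative powers. So $y$ is a Puiseux series without negative powers that solves a polynomial system regular at $t=0$. It has no fractional powers, since the lowest one could not be matched in $\pd y$. Undoing the transformations $s_i$, we conclude that $J$ is a Laurent series. This proves (P).

\end{document}
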